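\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, tikz, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathrm{N}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title[Short proofs for type $D$ associahedra]{Short proofs of the diameter of type~$D$ associahedra \\ and of the non-leaving-face property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
C.~Ceballos and V.~Pilaud proved that the $n$-dimensional associahedron of type~$D$ has diameter~$2n-2$ for every~$n \ge 2$, and that geodesics in associahedra of types~$A$, $B/C$ and~$D$ never leave a face containing their endpoints. We give short and elementary proofs of both theorems. A cluster of type~$D$ is drawn as a signed central polygon surrounded by triangles. The diameter is read off from the size of this polygon. The non-leaving-face property is proved in the three types together, by counting the vertices of a flip that lie on a fixed arc.

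\smallskip
\noindent
{\sc keywords.}
Generalized associahedron -- graph diameter -- geodesic -- flip graph.
\end{abstract}

\maketitle

\section{Introduction}

The triangulations of a convex polygon and their flips form the graph of the associahedron. Distances in this graph were studied by D.~Sleator, R.~Tarjan and W.~Thurston~\cite{STT}, and its diameter was determined in all dimensions by L.~Pournin~\cite{Pournin}. The same questions arise for the generalized associahedra of S.~Fomin and A.~Zelevinsky~\cite{FZ}, which F.~Chapoton, S.~Fomin and A.~Zelevinsky realized as polytopes~\cite{CFZ}. In this setting, C.~Ceballos and V.~Pilaud~\cite{CP} established two theorems. The first, obtained independently by Y.~Lebrun~\cite{Lebrun}, states that the diameter in type~$D_n$ is~$2n-2$. The second extends the non-leaving-face property from type~$A$~\cite[Lemma~3]{STT} to types~$B/C$ and~$D$. This paper reproves both, using nothing beyond the polygon description of these polytopes.

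For the diameter, we attach to each vertex an integer height between~$1-n$ and~$n-1$. A flip changes the height by at most one, and one can always climb until the unique highest vertex is reached. The theorem follows at once. The two extremal vertices are those of~\cite{CP}, and so is the idea of travelling through one of them. What disappears is the explicit path between them, the separate computations of distances, and the case distinction on the two vertices to be joined.

The larger simplification concerns the non-leaving-face property. Like the earlier proofs, ours constructs a \emph{normalization}, which is a retraction of the graph onto a facet. In~\cite{CP}, diagonals are rerouted by rules that depend on the type and on the way they cross the fixed diagonal, and the resulting case analysis is only indicated in types~$B/C$ and~$D$. N.~Williams~\cite{Williams} treated all finite types by means of subword complexes, sortable elements and Cambrian rotation. Further extensions cover surfaces~\cite{DP, BZ} and, through Bongartz completions~\cite{CGY}, all cluster algebras~\cite{FGL}. These results are more general than the one proved here.

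In the classical types, we show that a count suffices. A diagonal cuts off an arc of the polygon. A flip with at least three vertices on this arc acts only on one side of the diagonal, and a flip with at most one acts only on the other side. The flip of the diagonal itself has exactly two, and so does not act at all. Our normalizations are modelled on the projections of~\cite{STT, Williams, CGY}, and they use the contraction of boundary edges from~\cite{Pournin}. Related maps for graph associahedra are due to T.~Manneville and V.~Pilaud~\cite{MP}. Our contribution is the description of these maps by arcs and the short verification that it allows.

\section{Core model for type~$D$ associahedra}

We start from the description in~\cite[Section~3.5]{FZ}. Let~$P$ be a convex polygon, with~$n+3$ vertices in type~$A_n$, with~$2n+2$ vertices in type~$B_n/C_n$, and with~$2n$ vertices in type~$D_n$. In the last two cases $P$ is centrally symmetric, and a bar denotes the symmetry. The diagonals~$[p, \bar p]$ are then called \emph{long} and the others \emph{short}. A \emph{chord} is:
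\begin{itemize}
\item in type~$A$, a diagonal;
\item in type~$B/C$, a pair of opposite short diagonals, or a long diagonal;
\item in type~$D$, a pair of opposite short diagonals, or a long diagonal~$[p, \bar p]$ with a sign, written~$p^+$ or~$p^-$.
\end{itemize}
Two chords are \emph{compatible} if they do not cross, or if they are signed long diagonals of the same sign. Note that~$p^+$ and~$p^-$ do not cross. A \emph{cluster} is a maximal set of pairwise compatible chords. The associahedron is a simple $n$-dimensional polytope whose facets are the chords and whose vertices are the clusters, with incidence given by membership~\cite{FZ, CFZ}. Thus a cluster has~$n$ chords, and each of them can be exchanged for another chord in exactly one way. These exchanges, called \emph{flips}, are the edges of the polytope.

In types~$A$ and~$B/C$, the clusters are the triangulations and the centrally symmetric triangulations of~$P$. A flip switches the diagonal of a quadrilateral, and in type~$B/C$ also that of the opposite quadrilateral. We call these flips \emph{ordinary}. In type~$D$, we define the \emph{core} of a cluster as the convex hull of its long diagonals. The core is \emph{flat} if it is a segment.

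\begin{lemma}
\label{lem:model}
A cluster of type~$D_n$ amounts to a centrally symmetric core on~$2k$ vertices of~$P$ with~$1 \le k \le n$, a sign if~$k \ge 2$, and a centrally symmetric triangulation of the rest of~$P$. The flips are:
\begin{enumerate}[(i)]
\item the ordinary flips in two opposite quadrilaterals outside the core;
\item the \emph{absorptions}, which merge into the core two opposite triangles adjacent to it, and their reverses, which \emph{release} two opposite corners of the core.
\end{enumerate}
An absorption preserves the sign of a non-flat core, and gives either sign to a flat one.
\end{lemma}

\begin{proof}
The short diagonals of a cluster leave a symmetric cell around the center. By maximality, the cluster therefore contains a long diagonal. Its long diagonals either are~$p^+$ and~$p^-$, or occupy~$k \ge 2$ positions with a common sign. A short diagonal crosses one of them exactly when it cuts the core. Hence, by maximality again, the short diagonals triangulate the rest of~$P$. Conversely, any such data give~$n$ compatible chords.

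Each listed move exchanges a single chord. There are no other flips, because these moves remove every chord. Indeed, a short diagonal is removed by an ordinary flip or by an absorption, and a long diagonal by a release if~$k \ge 2$ and by an absorption of the opposite sign if~$k = 1$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.8]
\foreach \x/\s in {-6/-, 6/+} {
  \begin{scope}[shift={(\x,0)}]
  \fill[black!15] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
  \node at (0,0) {$\s$};
  \end{scope}}
\foreach \x/\s in {-3/-, 3/+} {
  \begin{scope}[shift={(\x,0)}]
  \filldraw[fill=black!15] (0:1)--(60:1)--(180:1)--(240:1)--cycle;
  \node at (0,0) {$\s$};
  \end{scope}}
\draw (60:1)--(180:1) (240:1)--(0:1);
\draw[ultra thick] (0:1)--(180:1);
\foreach \x in {-6,-3,0,3,6} {
  \draw[shift={(\x,0)}] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;}
\foreach \x in {-4.5,-1.5,1.5,4.5} {\node at (\x,0) {$\to$};}
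\end{tikzpicture}
\caption{Two releases followed by two absorptions in type~$D_3$.}
\label{fig:climb}
\end{figure}

\begin{remark}
Lemma~\ref{lem:model} only redraws the clusters and flips of~\cite[Proposition~3.16]{FZ}. In the pseudotriangulation model, $p^+$ and~$p^-$ are the left and right pairs of central chords at~$p$, see~\cite[Section~2]{CP}.
\end{remark}

\section{Diameter}

\begin{theorem}[\cite{CP, Lebrun}]
\label{thm:diameter}
For every~$n \ge 2$, the graph of the associahedron of type~$D_n$ has diameter~$2n-2$.
\end{theorem}

The \emph{height} of a cluster~$T$ whose core has~$2k$ vertices is~$h(T) = \pm(k-1)$, taken with the sign of the core. Flat cores have height~$0$. The two clusters~$S^+$ and~$S^-$ whose core is the whole polygon have heights~$n-1$ and~$1-n$.

\begin{lemma}
\label{lem:climb}
Every cluster~$T$ is at distance~$n-1-h(T)$ from~$S^+$.
\end{lemma}

\begin{proof}
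A flip changes the height by at most one. If~$T \ne S^+$, some flip increases it: release two corners if the core is negative, and otherwise absorb two triangles with the positive sign (Figure~\ref{fig:climb}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
The distance from~$S^-$ to~$S^+$ is~$2n-2$. Now take any two clusters~$T$ and~$T'$. Exchanging the two signs is an automorphism of the graph, so we may assume that~$h(T) + h(T') \ge 0$. Going through~$S^+$ then takes~$2n-2-h(T)-h(T') \le 2n-2$ flips.
\end{proof}

\section{Non-leaving-face property}

\begin{definition}[\cite{CP}]
A polytope has the \emph{non-leaving-face property} when each of its faces contains all the shortest paths between any two of its vertices.
\end{definition}

\begin{theorem}[\cite{STT, CP}]
\label{thm:nlf}
The associahedra of types~$A$, $B/C$ and~$D$ have the non-leaving-face property.
\end{theorem}

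We also recover the following sharper statement from~\cite{CP}.

\begin{proposition}
\label{prop:entering}
Let~$T$ and~$U$ be clusters of type~$A$, $B/C$ or~$D$. Any flip of~$T$ that creates a chord of~$U$ is the first step of a geodesic from~$T$ to~$U$.
\end{proposition}

\subsection{Normalization}

Both statements come from the next one.

\begin{proposition}
\label{prop:normalization}
For each chord~$\chi$, there is a map~$\N$ from all clusters to the clusters containing~$\chi$ such that:
\begin{enumerate}[(N1)]
\item $\N(T) = T$ whenever~$\chi \in T$;
\item adjacent clusters have equal or adjacent images;
\item the two ends of a flip that removes~$\chi$ have the same image.
\end{enumerate}
\end{proposition}

Let~$[p,q]$ be a diagonal of~$\chi$. Let~$I$ be the arc of vertices running counterclockwise from~$p$ included to~$q$ excluded, with this linear order. The \emph{cap} is the convex hull of~$I \cup \{q\}$. In types~$B/C$ and~$D$, we name~$p$ and~$q$ so that the cap is at most half of~$P$. Then~$I \cap \bar I = \varnothing$, and every construction is tacitly repeated on the opposite side. In type~$A$, all references to opposite objects should be ignored.

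The \emph{support}~$S$ of a flip is the quadrilateral that it retriangulates, or the triangle that it absorbs or releases. Its \emph{weight} is the number of vertices of~$S$ in~$I$, where we choose between~$S$ and~$\bar S$ so as to maximize this number.

\para{Restriction to the arc}
Let~$T_I$ be the set of triangles of a cluster~$T$ whose three vertices lie in~$I$. If~$a < b < c$ is such a triangle, the polygon~$a, a+1, \dots, c$ avoids the core, so it is triangulated by~$T_I$. Consequently, the part of the cap not covered by~$T_I$ is a convex polygon~$R(T)$ having~$p$ and~$q$ among its vertices. We call its vertices in~$I$ \emph{exposed}. Let~$F(T)$ be the triangulation of the cap formed by~$T_I$ and by the fan that triangulates~$R(T)$ from~$q$.

\begin{lemma}
\label{lem:restriction}
A flip of weight at most~$2$ leaves~$T_I$ unchanged. A flip of weight~$3$ transfers one triangle~$a < b < c$ between~$T_I$ and~$R(T)$, and thus flips~$F(T)$ in the quadrilateral~$abcq$. A flip of weight~$4$ takes place inside~$T_I$ and leaves~$R(T)$ unchanged.
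\end{lemma}

\begin{proof}
Every triangle created or destroyed by the flip has its vertices in~$S$ or in~$\bar S$. This gives the first claim. If~$S$ has at least three vertices in~$I$, then~$\bar S$ has at most one and plays no role. In weight~$3$, the vertices of~$S$ in~$I$ span a triangle that belongs to exactly one of the two clusters. In weight~$4$, the quadrilateral~$S$ is covered by~$T_I$ both before and after the flip.
\end{proof}

\para{Contraction of the arc}
Suppose that~$\chi$ is not a signed long diagonal, and let~$P'$ be what remains of~$P$ after cutting off the cap and its opposite. If~$\chi$ is a long diagonal of type~$B/C$, nothing remains and this step is void. Otherwise, move all vertices of~$I$ to~$p$ and discard the triangles of~$T$ that degenerate. The core keeps its sign unless it becomes flat. The result is a cluster~$T/I$ of~$P'$. To see this, contract the sides along~$I$ one at a time: each step either deletes the triangle on that side, or merges two consecutive vertices of the core.

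\begin{lemma}
\label{lem:contraction}
A flip of weight at least~$2$ leaves~$T/I$ unchanged. A flip of weight at most~$1$ changes it by a flip.
\end{lemma}

\begin{proof}
The two clusters have the same triangles outside~$S$ and~$\bar S$. In weight at least~$2$, the contraction merges two vertices of~$S$. A quadrilateral then shrinks to at most a triangle, so its two triangulations have the same image. An absorbed triangle degenerates, so it adds nothing to the image of the core. In weight at most~$1$, the vertices of~$S$ stay distinct, and the same move applied to the image of~$S$ relates the two contractions. In both cases the signs are consistent: the two cores have the same sign unless the smaller one is flat, and then its image is flat too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normalization} for unsigned chords]
Let~$\N(T)$ consist of~$F(T)$ in the cap and of~$T/I$ in~$P'$. This cluster contains~$\chi$. If~$\chi \in T$, then every triangle of~$T$ in the cap belongs to~$T_I$ or has~$q$ as a vertex, and the contraction moves nothing in~$P'$. This gives~(N1).

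By Lemmas~\ref{lem:restriction} and~\ref{lem:contraction}, a flip of weight at least~$3$ flips only~$F(T)$, a flip of weight at most~$1$ flips only~$T/I$, and a flip of weight~$2$ changes neither. This gives~(N2). Finally, the support of a flip removing~$\chi$ consists of a triangle~$pbq$ of the cap and of at most one vertex outside the cap. Its weight is~$2$, which gives~(N3).
\end{proof}

For a signed chord, a single vertex of the core takes the place of the contraction.

\begin{proof}[Proof of Proposition~\ref{prop:normalization} for signed chords]
By symmetry, let~$\chi = p^+$, so that~$q = \bar p$. The core of any cluster~$T$ has vertices in~$I$, and they are exposed. Let~$x(T)$ be the last of them if the core is positive, the first if it is negative, and the only one if it is flat.

Together with its opposite, $F(T)$ forms a cluster with flat core~$[p, \bar p]$. Starting from~$p$, absorb the successive triangles of its fan, with the positive sign, until~$x(T)$ is a vertex of the core. The result~$\N(T)$ contains~$\chi$. If~$\chi \in T$, the vertices of the core of~$T$ in~$I$ are exactly the exposed vertices from~$p$ to~$x(T)$, and all triangles of~$T$ in the cap belong to~$T_I$ or have~$q$ as a vertex. This gives~(N1).

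For~(N2), consider first a flip that fixes~$x(T)$. By Lemma~\ref{lem:restriction}, it changes~$\N(T)$ by at most one flip. The only new feature is in weight~$3$: when~$b < x(T)$, the triangle~$abc$ is exchanged with the core of~$\N(T)$ instead of the fan.

Consider now a flip that moves~$x(T)$. Up to reversal, it absorbs a triangle~$abc$, listed counterclockwise, where~$b \in I$ is the new vertex of the core. Either the new core is positive, $c \notin I$, and~$x(T)$ moves from~$a$ to~$b$; or it is negative, $a \notin I$, and~$x(T)$ moves from~$c$ to~$b$. In both cases the weight is~$2$, so~$F(T)$ is unchanged. The two positions of~$x(T)$ are consecutive in the new core, hence consecutive among the exposed vertices. So~$\N(T)$ changes by one absorption or one release.

For~(N3), a flip removing~$\chi$ either releases~$p$ from a positive core, or makes the flat core~$[p, \bar p]$ negative. It has weight~$2$, and it fixes~$x(T)$ because~$p$ is the first vertex of~$I$. It therefore fixes~$\N(T)$.
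\end{proof}

\subsection{Proof of Theorem~\ref{thm:nlf} and Proposition~\ref{prop:entering}}

The conclusion is the standard argument of~\cite{STT, CP}. By~(N2) and~(N3), the map~$\N$ sends any path that removes or creates~$\chi$ to a strictly shorter walk, once repetitions are erased.

\begin{proof}[Proof of Theorem~\ref{thm:nlf}]
If both ends of a path contain~$\chi$, they are fixed by~$\N$. The path is thus not a geodesic if it leaves the facet of~$\chi$. Since every face is an intersection of facets, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entering}]
Suppose that the flip from~$T$ to~$T'$ creates~$\chi \in U$. Then~$\N(T) = T'$ and~$\N(U) = U$ by~(N1) and~(N3). A geodesic from~$T$ to~$U$ must create~$\chi$, so its image is a strictly shorter walk from~$T'$ to~$U$. Preceding this walk by the given flip yields a geodesic.
\end{proof}

\section{A further example: the punctured polygon}

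After taking the quotient of~$P$ by its central symmetry, the clusters of type~$D_n$ with nonnegative height become the triangulations of an $n$-gon with one puncture. Flat cores correspond to self-folded triangles~\cite{FST}. H.~Parlier and L.~Pournin~\cite{PP} proved that the flip graph of these triangulations also has diameter~$2n-2$. In Section~3 of their preprint, they suggested that their extremal pair is still at distance~$2n-2$ in the associahedron.

The core model confirms this. By Lemma~\ref{lem:model}, making every negative core positive sends flips to flips, and it fixes the clusters of nonnegative height. Distances between such clusters are therefore the same in the two graphs.

\end{document}
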